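\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\rest}{{\upharpoonright}}

\title{A dichotomy theorem for computable embeddings}
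\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for pairs of countable structures, how far computable embeddings, which are given by enumeration operators, are from Turing computable embeddings. When oracles are allowed, the Turing computable degrees of pairs are well-ordered and are described by infinitary sentences. We show that the least of them is a single degree under computable embeddings, and that inside each of the others computable embeddability is a complete $\bSigma^1_2$ quasi-order. Hence no $\bPi^1_2$ criterion tells when a Turing computable embedding can be replaced by a computable one. In contrast, for structures presented modulo a congruence and co-Hopfian targets, computable embeddings are exactly the effective interpretations. We also answer a question of Kalimullin by showing that enumeration operators cannot remove such a congruence from the strict orderings $\omega$ and $\omega^\star$.
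\end{abstract}

\maketitle

\section{Introduction}

Computational properties of countable structures tend to become syntactic once oracles are allowed. By the theorems of Lopez-Escobar and Vaught, an isomorphism invariant class is $\Sigma^0_\alpha$ relative to some oracle exactly when a $\Sigma_\alpha$ sentence of $L_{\omega_1\omega}$ defines it~\cite{LE65,Vau74}. A functor between structures is computable exactly when it comes from an effective interpretation~\cite{HMMM17}. One would like a description of the same kind for the reducibilities that are used to compare classes of structures.

There are two standard effective versions of the Borel reducibility of Friedman and Stanley~\cite{FS89}, both introduced by Calvert, Cummins, Knight, and Miller~\cite{CCKM04}. Each asks for a map from $\K$ to $\K'$ that preserves isomorphism and non-isomorphism. For a \emph{Turing computable embedding} the map is a Turing operator, and for a \emph{computable embedding} it is an enumeration operator. The first notion is closely tied to syntax. The pullback theorem of Knight, Miller, and Vanden Boom~\cite{KMV07} says that $\Sigma_\alpha$ sentences about the output translate to $\Sigma_\alpha$ sentences about the input. For pairs, that is, classes with two isomorphism types, this is the only obstruction when oracles are allowed. This is essentially the theorem of Ash and Knight~\cite{AK90}, and it arranges the degrees of pairs in a well-ordered chain.

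Computable embeddings give a strictly finer reducibility~\cite{KMV07,Kal18}. They have to preserve substructures, but that is not the only reason. Further separations were found by Chisholm, Knight, and Miller~\cite{CKM07} for models of strongly minimal theories, and by Ganchev, Kalimullin, and Vatev~\cite{GKV18} for structures with a congruence. Bazhenov, Ganchev, and Vatev~\cite{BGV21} began a systematic study of pairs. They showed that the divisibility order on the positive integers embeds into the computable embedding degrees inside the Turing computable degree of $\{\omega,\omega^\star\}$; see also~\cite{BV20}. Bazhenov, Fokina, Rossegger, Soskova, and Vatev~\cite{BFRSV} proved a Lopez-Escobar theorem for the Scott topology and derived a pullback theorem for enumeration operators. They also stated the problem behind this line of work: to find the dividing line, that is, the properties of $\K$ and $\K'$ that allow a Turing computable embedding and forbid a computable one.

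In this article, we show that the dividing line has no description simpler than its definition, already for pairs. Our main result is a dichotomy (Theorem~\ref{thm:main}). Allow oracles in both reducibilities. The least Turing computable degree of pairs, where the two structures have incomparable existential theories, is a single degree under computable embeddings. Inside \emph{every} other Turing computable degree of pairs, computable embeddability is a complete $\bSigma^1_2$ quasi-order: it is $\bSigma^1_2$, and every $\bSigma^1_2$ quasi-order reduces to it. Consequently it is not characterized by any $\bPi^1_2$ condition. This excludes all criteria that combine embeddability between structures, the complexity of separating sentences, and the existence of existential interpretations. Without oracles, every $\Pi^1_1$ quasi-order on $\omega$ is realized by computable pairs in the Turing computable degree of $\{\omega,\omega^\star\}$ (Corollary~\ref{cor:effective}).

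The complexity comes from the names of elements. An enumeration operator can read the numbers that name the points of a copy of $(\omega,\mathrm{Succ})$, but it can never know that it has seen the first point. What it computes from these numbers must therefore be compatible with the shift. The link between the shift and the second level of the projective hierarchy is due to Marcone~\cite{Mar95}, Pequignot~\cite{Peq17}, and Todor\v{c}evi\'c and Vidny\'anszky~\cite{TV21}, and we take the use of domination from the last of these papers. Our coding of quasi-orders by composable witnesses follows an idea of Louveau and Rosendal~\cite{LR05}. The main difficulty is that an operator between pairs has only one bit to get right, so it might ignore the coding altogether. We prevent this by combining a continuity argument with a rigid graph in the style of Hedrl\'in and Pultr~\cite{HP65}.

It is then natural to ask what happens when elements do not have unique names. Let $\tilde\K$ be obtained from $\K$ by replacing each element with an infinite congruence class. We show that if the structures in $\K'$ have no proper self-embeddings, then every computable embedding of $\tilde\K$ into $\tilde\K'$ comes from an effective interpretation (Theorem~\ref{thm:interpretation}). Unlike the results on functors in~\cite{HMMM17,CRY21}, this assumes no action on isomorphisms. Finally, Kalimullin asked whether $\{\tilde\omega,\tilde\omega^\star\}$ computably embeds into $\{\omega,\omega^\star\}$. Variants of his question were answered in~\cite{GKV18,BFRSV}, but the question for strict orderings was left open. We show that the answer is negative, relative to every oracle (Theorem~\ref{thm:kalimullin}).

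\section{Preliminaries}

We follow~\cite{AK00} for infinitary logic and~\cite{Kec95} for descriptive set theory.

\subsection{Computable embeddings}

Vocabularies are countable and relational, and they are computable in statements that mention no oracle. The universe of a structure is an arbitrary subset of $\omega$, and classes are closed under isomorphism. The diagram $D(\A)$ is the set of atomic and negated atomic sentences with parameters that hold in $\A$.

An \emph{enumeration operator} is a c.e.\ set $\Gamma$ of pairs $(F,\varphi)$, where $F$ is a finite set of such sentences and $\varphi$ is one such sentence in the target vocabulary. We put
\[\Gamma(\A)=\{\varphi : (F,\varphi)\in\Gamma \text{ for some } F\subseteq D(\A)\}.\]
Thus $\Gamma$ is \emph{monotone}, in that $\A\subseteq\B$ implies $\Gamma(\A)\subseteq\Gamma(\B)$, and every sentence of the output depends on finitely much of the input. Enumeration operators relative to arbitrary oracles are the Scott continuous maps.

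\begin{definition}[\cite{CCKM04,KMV07}]
We write $\K\leq_c\K'$ if some enumeration operator $\Gamma$ sends every $\A\in\K$ to the diagram of a structure in $\K'$, in such a way that $\A\cong\B$ if and only if $\Gamma(\A)\cong\Gamma(\B)$. We write $\K\leq_{tc}\K'$ if a Turing operator does the same for the characteristic functions of the diagrams. We write $\leq_c^*$ and $\leq_{tc}^*$ if the operator may use a fixed oracle.
\end{definition}

The reducibility $\leq_{pc}$ of~\cite{BFRSV} is defined like $\leq_c$, but for positive diagrams of structures with universe $\omega$. Our results transfer to it as follows. Let $\A^+$ be $\A$ together with infinitely many new points, a predicate for $A$, and a symbol for the complement in $\A$ of each relation. Enumeration operators pass from copies of $\A$ to copies of $\A^+$ with universe $\omega$, by placing $a$ at $2a$, and back, by restricting to the predicate. Hence $\K\leq_c\K'$ if and only if $\K^+\leq_{pc}(\K')^+$, relative to any oracle.

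\subsection{The level of a pair}

A \emph{pair} $\{\A_0,\A_1\}$ is the class of copies of two non-isomorphic infinite structures. By Scott's theorem there is a least $\alpha$ such that a $\Sigma_\alpha$ sentence holds in exactly one of them. It is a successor, since a sentence of limit level is a disjunction of sentences of lower level.

\begin{definition}
The pair has \emph{level} $\Delta_\alpha$ if each of its two structures satisfies a $\Sigma_\alpha$ sentence that fails in the other, and \emph{level} $\Sigma_\alpha$ otherwise. Levels are ordered by $\Delta_1<\Sigma_1<\Delta_2<\Sigma_2<\cdots$.
\end{definition}

Let $\Mod(\tau)$ be the Cantor space of $\tau$-structures with universe $\omega$. For $U\subseteq\Mod(\tau)$, let $U^\triangle$ be the set of $\A$ for which $\{g\in S_\infty : g\A\in U\}$ is nonmeager. Vaught~\cite{Vau74} showed that if $U$ is $\bSigma^0_\alpha$, then $U^\triangle$ is defined by a $\Sigma_\alpha$ sentence. The next proposition is a boldface form of~\cite{AK90}, and we include a short proof.

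\begin{proposition}\label{prop:levels}
For pairs, $\K\leq_{tc}^*\K'$ if and only if the level of $\K$ is at most the level of $\K'$. If $\K$ has level $\Delta_1$, then $\K\leq_c^*\K'$ for every pair $\K'$.
\end{proposition}

\begin{proof}
Let $\K=\{\A_0,\A_1\}$ and $\K'=\{\B_0,\B_1\}$. The inequality of levels is necessary by the relativized pullback theorem. If $\K$ has level $\Delta_1$, each $\A_i$ satisfies a finitary existential sentence that fails in $\A_{1-i}$. An operator of either kind can wait for a witness and then output a fixed copy of $\B_i$.

Now let $\K'$ have level $\Sigma_\alpha$ or $\Delta_\alpha$, other than $\Delta_1$, and let the level of $\K$ be no larger. Index the structures so that some $\Sigma_\alpha$ sentence holds in $\A_1$ and fails in $\A_0$ and, in the case $\Sigma_\alpha$, so that no $\Sigma_\alpha$ sentence holds in $\B_0$ and fails in $\B_1$. Two players alternately write the bits of structures $a$ and $b$ with universe $\omega$. The second player wins if $a\cong\A_i$ implies $b\cong\B_i$ for both $i$. This Borel game is determined. A winning strategy for the second player gives $\K\leq_{tc}^*\K'$, because a Turing operator can renumber an infinite structure to have universe $\omega$.

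A winning strategy for the first player is a total continuous map $\rho$ with values in $\K$ that sends copies of $\B_i$ to copies of $\A_{1-i}$. So $D=\{b:\rho(b)\cong\A_1\}$ is a $\bSigma^0_\alpha$ set that contains all copies of $\B_0$ and no copy of $\B_1$. In the case $\Sigma_\alpha$, the sentence defining $D^\triangle$ gives a contradiction.

In the case $\Delta_\alpha$ the set $D$ is $\bDelta^0_\alpha$, where $\alpha=\beta+1$ and $\beta\geq1$. By the Hausdorff--Kuratowski theorem there is a countable increasing sequence $(U_\xi)_{\xi\leq\theta}$ of $\bSigma^0_\beta$ sets, ending with the whole space, such that membership of $b$ in $D$ depends only on the least $\xi$ with $b\in U_\xi$. As $\B_0$ and $\B_1$ satisfy the same $\Sigma_\beta$ sentences, the least $\xi$ with $\B_i\in U_\xi^\triangle$ does not depend on $i$. Then both structures have copies in $U_\xi\setminus\bigcup_{\eta<\xi}U_\eta$, so $D$ does not separate them.
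\end{proof}

\subsection{Tight pairs}

Call a pair \emph{tight} if every embedding between two of its members, isomorphic or not, is onto.

\begin{lemma}\label{lem:tight}
Every level is the level of a tight pair.
\end{lemma}

\begin{proof}
By recursion on $\beta<\omega_1$ we build tight pairs $\{\C_0^\beta,\C_1^\beta\}$ with two properties.
\begin{enumerate}
\item There is a $\Sigma_{\beta+1}$ sentence $\varphi_i^\beta$ that holds in $\C_i^\beta$ and fails in $\C_{1-i}^\beta$.
\item For every $\bDelta^0_{\beta+1}$ set $D\subseteq2^\omega$, a continuous map sends each $a$ to a copy of $\C^\beta_{D(a)}$.
\end{enumerate}
The Borel hierarchy is strict, so such a pair has level $\Delta_{\beta+1}$. Let $\C_0^0$ and $\C_1^0$ be $(\mathbb Z,\mathrm{Succ})$ with a unary predicate that is empty and full, respectively.

For $\beta>0$, let $\beta_n$ be constantly $\beta-1$ if $\beta$ is a successor, and let $\beta_n$ increase to $\beta$ otherwise. We use a familiar device; compare~\cite{Tur20}. The structure $\C_i^\beta$ has one base point for each $b\in2^\omega$ that is eventually equal to $i$. For each $n$, a binary relation joins the base points that differ exactly at $n$, and another attaches to each $b$ its own copy of $\C^{\beta_n}_{b(n)}$. An embedding between two such structures commutes with flipping bits, so it is onto the base points. It maps each attached structure onto the corresponding one. Hence it is onto.

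The sentence $\varphi_i^\beta$ says that there are $b$ and $N$ such that for all $n\geq N$ the $n$th structure attached to $b$ fails $\varphi^{\beta_n}_{1-i}$. For (2), write $D$ as a pointwise limit of $\bDelta^0_{\beta_n+1}$ sets $D_n$ \cite[\S22]{Kec95}. Given $a$, name each base point by the finite set where it differs from $(D_n(a))_n$, and build the attached structures by applying (2) to $D_n$ or to its complement.

For level $\Sigma_{\beta+1}$, attach a structure to each point of $(\mathbb Z,\mathrm{Succ})$. Use $\C_0^\beta$ everywhere in the first member, and replace it by $\C_1^\beta$ at exactly one point in the second. This pair is tight, and a $\Sigma_{\beta+1}$ sentence holds in the second member only. Every $\bSigma^0_{\beta+1}$ subset of $2^\omega$ is a countable disjoint union of $\bDelta^0_{\beta+1}$ sets. It is therefore the preimage of the second member under a continuous map into the pair. So no $\Sigma_{\beta+1}$ sentence holds in the first member only.
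\end{proof}

\subsection{The shift}

Let $\Inj\subseteq\omega^\omega$ be the set of injective sequences, and let $X^-$ be the sequence $X$ without its first entry. For infinite $H\subseteq\omega$, let $[H]^\omega$ be the set of strictly increasing sequences from $H$. The Galvin--Prikry theorem~\cite{GP73} says that a Borel function on $[H]^\omega$ with finite range is constant on $[H']^\omega$ for some infinite $H'\subseteq H$. We need two standard consequences.

\begin{lemma}\label{lem:shift}
Let $f\colon[H]^\omega\to\omega^\omega$ be Borel.
\begin{enumerate}
\item If $f(X^-)=f(X)$ for all $X$, then $f$ is constant on $[H']^\omega$ for some infinite $H'\subseteq H$.
\item If $f(X)\in\Inj$ and $f(X^-)=f(X)^-$ for all $X$, then for every $b\in\omega^\omega$ there is $X$ with $f(X)\geq b$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we choose infinite sets $H\supseteq H_0\supseteq H_1\supseteq\cdots$ and numbers $x_0<x_1<\cdots$ with $x_n\in H_n$. Let $H'=\{x_n:n\in\omega\}$. The $n$-fold shift of any $X\in[H']^\omega$ lies in $[H_n]^\omega$.

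For (1), list the basic open sets as $O_n$ and make the truth value of $f(X)\in O_n$ constant on $[H_n]^\omega$. For (2), make $\min(f(X)(0),b(n))$ constant on $[H_n]^\omega$. The constant is $b(n)$, because $f(X^-)(0)\neq f(X)(0)$. Hence $f(X)(n)\geq b(n)$ for all $X\in[H']^\omega$.
\end{proof}

\section{The dichotomy theorem for pairs of structures}

We proceed in two steps. First we code a $\bSigma^1_2$ quasi-order by maps between closed relations on Baire space. Then we turn such relations into pairs, so that these maps correspond to computable embeddings.

\begin{definition}
A \emph{system} $\M=(M,R_0,R_1,R_2)$ is a nonempty closed set $M\subseteq\omega^\omega$ with three closed binary relations. For $X\in\Inj$ put $X^{[0]}=X^{[1]}=X$ and $X^{[2]}=X^-$. A \emph{morphism} from $\M$ to $\M'$ is a map $f\colon M\times\Inj\to M'$, Borel in its second argument, such that for all $j<3$ and $X\in\Inj$,
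\[m\mathrel{R_j}m'\implies f(m,X)\mathrel{R_j'}f(m',X^{[j]}).\]
It is \emph{local} if $f(m,X)\rest n$ depends only on $m\rest n$ and $X$, and depends continuously on $X$.
\end{definition}

\begin{lemma}[Coding]\label{lem:coding}
For every $\bSigma^1_2$ quasi-order $Q$ on $2^\omega$ there are systems $\M_y$, $y\in2^\omega$, such that the following are equivalent.
\begin{enumerate}
\item $x\mathrel{Q}y$.
\item There is a local morphism from $\M_x$ to $\M_y$.
\item There is a morphism from $\M_x$ to $\M_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a tree $T$ on $2\times2\times2\times\omega$ such that $x\mathrel{Q}y$ if and only if the section $T(x,y,Z)\subseteq\omega^{<\omega}$ is well-founded for some $Z\in2^\omega$. Say that $Y\in\omega^\omega$ \emph{escapes} a tree $U$ \emph{at} $k$ if no node of $U$ of length $k$ is pointwise at most $Y\rest k$. If $U$ is well-founded, then every $Y$ escapes it at some $k$, by K\"onig's lemma. If $b$ is a path through $U$, then no $Y\geq b$ escapes it.

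An element $m$ of $M_y$ consists of the following data:
\begin{itemize}
\item an \emph{index} $i\in\omega$;
\item a finite sequence $u_0,\dots,u_r$ of elements of $2^\omega$ with $r\geq0$ and $u_r=y$;
\item for $1\leq l\leq r$, elements $Z_l\in2^\omega$, $Y_l\in\Inj$, and $k_l\in\omega$ such that $Y_l$ escapes $T(u_{l-1},u_l,Z_l)$ at $k_l$.
\end{itemize}
We regard $m$ as the point of $\omega^\omega$ whose $n$th entry codes $i,r,k_1,\dots,k_r$ and the $n$th entries of all $u_l$, $Z_l$, and $Y_l$. For $j<2$, let $m\mathrel{R_j}m'$ if $u_0(i)=j$ and $m'$ is obtained from $m$ by increasing the index by one. Let $m\mathrel{R_2}m'$ if both have index $0$, they have the same $r$, $\bar u$, and $\bar Z$, and $Y_l'=Y_l^-$ for all $l$. All of these sets are closed.

To see that (1) implies (2), let $T(x,y,Z)$ be well-founded. Obtain $f(m,X)$ from $m\in M_x$ by appending $u_{r+1}=y$, $Z_{r+1}=Z$, $Y_{r+1}=X$, and the least $k_{r+1}$ at which $X$ escapes $T(x,y,Z)$. This is a local morphism.

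It remains to show that (3) implies (1). Let $f$ be a morphism, and let $m_i\in M_x$ be the element with index $i$ and $r=0$. Then $m_0\mathrel{R_2}m_0$ and $m_i\mathrel{R_{x(i)}}m_{i+1}$. The first relation gives
\[f(m_0,X)\mathrel{R_2}f(m_0,X^-),\]
so $f(m_0,X)$ has index $0$. By the other relations, $f(m_i,X)$ is $f(m_0,X)$ with its index changed to $i$, and its first real $u_0$ satisfies $u_0(i)=x(i)$. Thus $u_0=x$.

The data $r,\bar u,\bar Z$ of $f(m_0,X)$ do not change when $X$ is shifted. By Lemma~\ref{lem:shift}(1) they are constant on some $[H]^\omega$. Suppose that some $T(u_{l-1},u_l,Z_l)$ has a path $b$. The coordinate $Y_l$ of $f(m_0,X)$ commutes with the shift, so by Lemma~\ref{lem:shift}(2) we have $Y_l\geq b$ for some $X\in[H]^\omega$. Then $Y_l$ does not escape the tree, which contradicts $f(m_0,X)\in M_y$. Hence $x=u_0\mathrel{Q}u_1\mathrel{Q}\cdots\mathrel{Q}u_r=y$.
\end{proof}

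The elements in which $u_0,\dots,u_{r-1}$ and all $Z_l$ are eventually zero, and all $Y_l$ eventually increase in steps of one, are dense in $M_y$. Pairs of such elements are dense in each $R_j$. So the finite initial segments of elements of $M_y$, and of pairs in $R_j$, can be enumerated uniformly from $T$ and $y$.

\subsection*{From systems to pairs}

The following graph will keep the three relations apart. Let $S$ have the vertices $0,\dots,12$. Its \emph{short} edges join the numbers at distance $1$ or $2$. Its \emph{long} edges are
\[\{0,12\},\quad\{1,6\},\quad\text{and}\quad e_j=\{j+2,j+7\}\text{ for }j<3.\]
The edges other than $e_0,e_1,e_2$ are called \emph{plain}.

\begin{lemma}[Rigidity]\label{lem:rigid}
If $\sigma\colon S\to S$ sends every plain edge to an edge, then $\sigma$ is the identity.
\end{lemma}

\begin{proof}
The long edges are pairwise disjoint and have length at least $5$, so none of them lies in a triangle. Every short edge lies in a triangle of short edges. Hence $\sigma$ sends short edges to short edges.

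Put $\delta_s=\sigma(s+1)-\sigma(s)$. The numbers $\delta_s$ and $\delta_s+\delta_{s+1}$ lie in $\{\pm1,\pm2\}$, so all $\delta_s$ are congruent modulo $3$. Then $\sigma(12)-\sigma(0)$ is divisible by $3$. As $\{\sigma(0),\sigma(12)\}$ is an edge, this difference is $\pm12$. If all $\delta_s$ lie in $\{1,-2\}$, then each of the six sums $\delta_{2k}+\delta_{2k+1}$ is $2$ or $-1$. Their total must be $12$, so $\sigma$ is the identity. In the other case we get $\sigma(s)=12-s$ in the same way, and this map sends $\{1,6\}$ to a non-edge.
\end{proof}

For a system $\M$ we define a countable graph $G(\M)$. Its vertices are the pairs $v=(s,m\rest n)$ with $s\in S$, $m\in M$, and $n\in\omega$. We call $s$ the \emph{sort} and $n$ the \emph{height} of $v$. For all $n$ and $n'$, we join $(s,m\rest n)$ to $(s',m'\rest n')$ whenever
\begin{itemize}
\item $\{s,s'\}$ is plain and $m=m'$, or
\item $(s,s')=(j+2,j+7)$ and $m\mathrel{R_j}m'$ for some $j<3$.
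\end{itemize}
The edges between sorts $4$ and $9$, which come from $R_2$, are the \emph{shift edges}.

Fix a tight pair $\{\C_0,\C_1\}$. Our structures are disjoint unions of \emph{components}. A component has a \emph{hub}, to which all its other elements are joined by a binary relation. These elements form the following parts, which are distinguished from each other and from the hub by unary predicates:
\begin{itemize}
\item a \emph{tag}, which is a copy of $\C_0$ or $\C_1$;
\item a \emph{counter}, which is a set without further structure;
\item possibly a \emph{ray} $a_0,a_1,\dots$, carrying its successor relation;
\item possibly some \emph{marks}. The mark $v$ at $a_k$ is a directed cycle of length $\ulcorner v\urcorner+3$ whose elements are all linked to $a_k$ by a further binary relation.
\end{itemize}

\begin{definition}
We use three kinds of components, each with either tag.
\begin{enumerate}
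\item The \emph{vertex component} of a vertex $v$ has a ray, the mark $v$ at $a_0$, and a counter whose size is the height of $v$.
\item The \emph{edge component} of an edge $\{v,w\}$ has a ray, the marks $v$ and $w$, and a counter whose size is the larger of their heights. Both marks are at $a_0$, except that for a shift edge the mark of sort $9$ is at $a_1$.
\item A \emph{limit component} has an infinite counter, no ray, and no marks.
\end{enumerate}
Let $\J(\M)$ consist of infinitely many copies of every vertex component and every edge component of $G(\M)$, with each tag. Let $\A_i(\M)$ be $\J(\M)$ together with one limit component with tag $\C_i$. If the tight pair has level $\Sigma_1$, we also add to $\A_1(\M)$ one point, the \emph{flag}, that satisfies a new unary predicate. Put $\K(\M)=\{\A_0(\M),\A_1(\M)\}$.
\end{definition}

\begin{lemma}\label{lem:level}
Neither structure in $\K(\M)$ embeds into the other. If the tight pair has level $\Delta_1$, then $\K(\M)$ has level $\Delta_2$. Otherwise $\K(\M)$ has the level of the tight pair.
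\end{lemma}

\begin{proof}
An embedding would send the limit component into the limit component, and hence one of $\C_0,\C_1$ into the other.

Every finite part of a limit component embeds into a vertex component. So, apart from the flag, both structures have the existential theory of $\J(\M)$. This settles the case of level $\Sigma_1$, and shows that in the other cases the level is at least $\Delta_2$. If a $\Sigma_\alpha$ sentence $\varphi$ holds in $\C_i$ and fails in $\C_{1-i}$, then ``some hub has no ray and its tag satisfies $\varphi$'' is a $\Sigma_{\max(\alpha,2)}$ sentence that holds in $\A_i(\M)$ only. Conversely, $\{\C_0,\C_1\}\leq_{tc}^*\K(\M)$, so Proposition~\ref{prop:levels} gives the lower bound.
\end{proof}

\begin{lemma}[Realization]\label{lem:realization}
If there is a local morphism $f$ from $\M$ to $\M'$, then $\K(\M)\leq_c^*\K(\M')$.
\end{lemma}

\begin{proof}
The operator outputs a fixed copy of $\J(\M')$ and, on other numbers, a copy of its input without the marks. Suppose that it sees a complete mark $(s,m\rest n)$ at a ray element $a$. Let $X\in\Inj$ be the sequence of natural numbers consisting of $a$ and its iterated successors in the input. The operator waits until it has seen the hub of $a$ and enough of $X$ to determine $f(m,X)\rest n$. It then places the mark $(s,f(m,X)\rest n)$ at the copy of $a$, on numbers reserved for $(a,s)$. Each positive or negative fact of the output is determined by finitely many facts of the input, so this is an enumeration operator relative to an oracle.

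Sorts and heights of marks are preserved. Hence vertex components go to vertex components. Since $f$ is a morphism, edge components go to edge components; for a shift edge, the two marks are computed from $X$ and $X^-$. All of these components are absorbed by $\J(\M')$. The limit component and the flag are copied. So copies of $\A_i(\M)$ go to copies of $\A_i(\M')$.
\end{proof}

The next lemma is the heart of the proof. We approximate the limit component of the input by vertex components, and we watch what happens to the limit component of the output.

\begin{lemma}[Extraction]\label{lem:extraction}
If $\K(\M)\leq_c^*\K(\M')$, then there is a morphism from $\M$ to $\M'$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the embedding. On the even numbers fix three disjoint structures: a copy $\J$ of $\J(\M)$, a limit component $\L_0$ with tag $\C_0$ and counter $\{t_0,t_1,\dots\}$, and a limit component $\L_1$ with tag $\C_1$. If there is a flag, we count it as part of $\L_1$.

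For a vertex $v$ of height $n$ and $X\in\Inj$, let $P_v(X)$ be the following copy of the vertex component of $v$. Its hub and tag are those of $\L_0$, its counter is $\{t_0,\dots,t_{n-1}\}$, and its ray is $a_k=4X(k)+1$. Its mark is a fixed cycle on numbers congruent to $3$ modulo $4$ that are reserved for $v$. Define $P_{vw}(X)$ in the same way for an edge $\{v,w\}$, and put
\[\A_v(X)=\J\sqcup\L_1\sqcup P_v(X),\qquad \A_{vw}(X)=\J\sqcup\L_1\sqcup P_{vw}(X).\]
These are copies of $\A_1(\M)$. If $\{v,w\}$ is a shift edge, we let $w$ be its end of sort $9$ and put $X'=X^-$. For other edges we put $X'=X$. Then
\begin{equation}\label{eq:inclusions}
\A_v(X)\subseteq\A_{vw}(X)\supseteq\A_w(X').
\end{equation}

Let $\B=\Gamma(\J\sqcup\L_0)$. Let $z$ be the hub of its limit component, and let $E\cong\C_c$ be the tag of that component. Any finite part of $\J\sqcup\L_0$ is contained in $\A_v(X)$ once the height of $v$ is large enough. Hence:
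\begin{itemize}
\item[($\dagger$)] every finite subset of $D(\B)$ is contained in $\Gamma(\A_v(X))$ for all $v$ of sufficiently large height and all $X$.
\end{itemize}
Fix $N$ such that $z$ is a hub of $\Gamma(\A_v(X))$ whenever $v$ has height at least $N$. From now on we consider only such vertices of $G(\M)$. Let $Z_v(X)$ and $Z_{vw}(X)$ be the components of $z$ in $\Gamma(\A_v(X))$ and $\Gamma(\A_{vw}(X))$. By \eqref{eq:inclusions} and monotonicity,
\begin{equation}\label{eq:images}
Z_v(X)\subseteq Z_{vw}(X)\supseteq Z_w(X').
\end{equation}

We claim that none of these is a limit component. By tightness, the three components in \eqref{eq:images} have literally the same tag. Fix $m$ and $X$. The vertices $v=(s,m\rest n)$ with $n\geq N$ are connected by edges that lie over plain edges of $S$. So the corresponding $Z_v(X)$ all have the same tag $E'$. By ($\dagger$) we have $E\subseteq E'$, and hence $E'=E\cong\C_c$. On the other hand, the images of copies of $\A_1(\M)$ are not isomorphic to $\B$, so their limit components have tag $\C_{1-c}$. This proves the claim.

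Thus $Z_v(X)$ has one or two marks. Let $g(v,X)\in G(\M')$ be the one of greatest height, taking the least code in case of a tie. The function $g$ is Borel in $X$ and has two further properties.
\begin{itemize}
\item[(a)] The height of $g(v,X)$ tends to infinity with the height of $v$. Indeed, it is the size of the counter of $z$, so this follows from ($\dagger$).
\item[(b)] In the situation of \eqref{eq:inclusions}, $g(v,X)$ and $g(w,X')$ are equal or adjacent. Indeed, both are marks of $Z_{vw}(X)$.
\end{itemize}

Fix $m\in M$ and $X\in\Inj$, and write $g_s^n=g((s,m\rest n),X)$. For each $s\in S$, choose $\sigma(s)$ to be the sort of $g_s^n$ for infinitely many $n$. Let $\{s,s'\}$ be plain. By (a), there are $n,n'$ such that $g_s^n$ and $g_{s'}^{n'}$ have sorts $\sigma(s)$ and $\sigma(s')$ and have different heights. By (b) they are adjacent, so $\{\sigma(s),\sigma(s')\}$ is an edge of $S$. Lemma~\ref{lem:rigid} shows that $\sigma$ is the identity. Since the choice of $\sigma$ was arbitrary, for all large $n$ we can write $g_s^n=(s,\mu_s^n)$.

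If $\{s,s'\}$ is plain and $n,n'$ are large, then $g_s^n$ and $g_{s'}^{n'}$ are distinct and therefore adjacent. So the strings $\mu_s^n$ and $\mu_{s'}^{n'}$ are comparable. Their lengths tend to infinity, and the plain edges connect $S$. It follows that a single sequence $f(m,X)\in\omega^\omega$ extends $\mu_s^n$ for all $s$ and all large $n$. It belongs to $M'$ because $M'$ is closed, and it is Borel in $X$.

Finally, suppose that $m\mathrel{R_j}m'$. For large $n$, the vertices
\[g\big((j+2,m\rest n),X\big)\quad\text{and}\quad g\big((j+7,m'\rest n),X^{[j]}\big)\]
have sorts $j+2$ and $j+7$, and by (b) they are adjacent. So arbitrarily long initial segments of $f(m,X)$ and $f(m',X^{[j]})$ extend to a pair in $R_j'$. As $R_j'$ is closed, $f$ is a morphism.
\end{proof}

We code a pair by two structures with universe $\omega$.

\begin{theorem}[Dichotomy]\label{thm:main}
The relation $\leq_c^*$ on pairs is $\bSigma^1_2$. Moreover, let $\K$ be any pair.
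\begin{enumerate}
\item If the two structures in $\K$ have incomparable existential theories, then every pair $\K'\equiv_{tc}^*\K$ satisfies $\K'\equiv_c^*\K$.
\item Otherwise, for every $\bSigma^1_2$ quasi-order $Q$ on $2^\omega$ there is a continuous assignment of pairs $x\mapsto\K_x$ such that $\K_x\equiv_{tc}^*\K$ for all $x$, and
\[x\mathrel{Q}y\iff\K_x\leq_c^*\K_y.\]
Neither structure in $\K_x$ embeds into the other.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\{\A_0,\A_1\}\leq_c^*\{\B_0,\B_1\}$ if and only if, possibly after exchanging $\B_0$ and $\B_1$, there are a set $\Gamma$ and a countable well-order $\alpha$ with the following properties. The Scott analysis of each $\B_i$ stabilizes along $\alpha$, and for every copy $\C$ of $\A_i$, the set $\Gamma(\C)$ is the diagram of a model of the resulting Scott sentence of $\B_i$. These conditions are $\bPi^1_1$, so the relation is $\bSigma^1_2$.

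In case (1) the pair has level $\Delta_1$, and we apply Proposition~\ref{prop:levels}. In case (2), Lemma~\ref{lem:tight} gives a tight pair with the level of $\K$. Use it to form $\K_x=\K(\M_x)$, where $\M_x$ comes from Lemma~\ref{lem:coding}. By the remark after that lemma, the structures in $\K_x$ are uniformly computable from $x$, $T$, and the tight pair. So the assignment is continuous. Lemma~\ref{lem:level} and Proposition~\ref{prop:levels} give $\K_x\equiv_{tc}^*\K$ and the last assertion. The equivalence follows from Lemmas~\ref{lem:coding}, \ref{lem:realization}, and~\ref{lem:extraction}.
\end{proof}

At the level of $\{\omega,\omega^\star\}$ the construction is effective. By Lemma~\ref{lem:level} we may use the tags $\C_0^0$ and $\C_1^0$, which are computable and have a finite vocabulary. The two structures of $\K_x$ then have the same existential theory, and each satisfies a finitary $\exists\forall$ sentence that fails in the other. By \cite[Theorem~3.1]{BGV21}, a pair of computable structures with these properties is $tc$-equivalent to $\{\omega,\omega^\star\}$, without an oracle. These properties also show that the conclusions of the pullback theorems of~\cite{KMV07,BFRSV} hold between any two of the pairs $\K_x$, or $\K_x^+$, respectively.

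\begin{corollary}\label{cor:nocriterion}
There is a computable pair $\K\equiv_{tc}\{\omega,\omega^\star\}$ such that the set of pairs $\K'$ with $\K\leq_c^*\K'$ is $\bSigma^1_2$-complete. No $\bPi^1_2$ condition agrees with $\K\leq_c^*\K'$ on all pairs $\K'\equiv_{tc}^*\K$.
\end{corollary}

\begin{proof}
Let $U\subseteq2^\omega$ be a lightface $\Sigma^1_2$ set that is $\bSigma^1_2$-complete and contains $0^\omega$. Let $x\mathrel{Q}y$ if $x=y$, or if $x=0^\omega$ and $y\in U$. The tree $T$ can be taken computable. For $\K=\K_{0^\omega}$ we have $\K\leq_c^*\K_y$ if and only if $y\in U$.
\end{proof}

\begin{corollary}\label{cor:effective}
For every $\Sigma^1_2$ quasi-order $Q$ on $\omega$ there are uniformly computable pairs $\K_a\equiv_{tc}\{\omega,\omega^\star\}$ in a finite vocabulary such that $a\mathrel{Q}b$ if and only if $\K_a\leq_c^*\K_b$.
\begin{enumerate}
\item If $Q$ is $\Pi^1_1$, they can be chosen so that this is also equivalent to $\K_a\leq_c\K_b$.
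\item If $Q$ is not $\Pi^1_1$, then for some $a,b$ we have $\K_a\leq_c^*\K_b$, but no hyperarithmetic oracle suffices.
\end{enumerate}
\end{corollary}

\begin{proof}
Identify $a$ with $0^a1^\omega$, extend $Q$ by equality to $2^\omega$, and take $T$ computable. In (1) we can take $T$ independent of $Z$. With $Z=0^\omega$, the local morphism of Lemma~\ref{lem:coding} and the operator of Lemma~\ref{lem:realization} need no oracle.

For (2), a structure is a copy of $\A_i(\M_a)$ exactly when it is a disjoint union of the prescribed components with the prescribed multiplicities. This is arithmetical, uniformly in $a$. So ``$\Gamma$ embeds $\K_a$ into $\K_b$'' is $\Pi^1_1$. By Kleene's theorem on hyperarithmetic quantifiers, so is the existence of a hyperarithmetic such $\Gamma$. This relation is contained in $Q$ and cannot equal it.
\end{proof}

\section{An interpretation theorem for computable embeddings}

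The operators of Lemma~\ref{lem:realization} rely on each element having a single name. In this section we give each element infinitely many names, and we obtain a syntactic characterization for a large family of targets. Finite structures are allowed here.

A \emph{presentation} of $\A$ is a partial map $\pi$ from $\omega$ onto $A$ all of whose fibers are infinite. For any partial map $p$ from $\omega$ to $A$, let $p^{-1}\A$ be the structure on the domain of $p$ with the relations pulled back from $\A$ and the congruence $n\sim n'\iff p(n)=p(n')$. As in~\cite{GKV18,BFRSV}, we write $\tilde\A$ for $\pi^{-1}\A$, which is unique up to isomorphism, and $\tilde\K$ for the class of all $\tilde\A$ with $\A\in\K$. A structure is \emph{co-Hopfian} if all its self-embeddings are onto. Examples are finite structures, algebraic fields, and connected regular graphs of finite degree.

\begin{definition}
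A \emph{computable $\Sigma_1$ interpretation} $I$ on $\K$ is a computable list of computable $\Sigma_1$ formulas without parameters that define the following in every $\A\in\K$: a set $N\subseteq A^{<\omega}\times\omega$, an equivalence relation $\approx$ on $N$, a $\approx$-invariant relation on $N$ for each symbol of the target vocabulary, and the complements relative to $N$ of all these relations, including $\approx$. We write $I(\A)$ for the quotient structure.
\end{definition}

This is the notion of~\cite{HMMM17}, except that we do not ask for the complement of $N$ to be $\Sigma_1$.

\begin{theorem}\label{thm:interpretation}
Let $\K'$ be a class of co-Hopfian structures. For every computable embedding $\Gamma$ of $\tilde\K$ into $\tilde\K'$ there is a computable $\Sigma_1$ interpretation $I$ on $\K$ with $I(\A)\cong\Gamma(\tilde\A)/{\sim}$ for all $\A\in\K$.

Consequently, $\tilde\K\leq_c\tilde\K'$ if and only if some computable $\Sigma_1$ interpretation maps $\K$ into $\K'$ injectively on isomorphism types. The same holds relative to every oracle.
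\end{theorem}

\begin{proof}
Let $\A\in\K$, and write $\Gamma(p)$ for $\Gamma(p^{-1}\A)$. A \emph{name} is a pair $(p,n)$ where $p$ is a finite partial map from $\omega$ to $A$ and the number $n$ occurs in $\Gamma(p)$. Let $\approx$ be the least equivalence relation on names such that $(p,n)\approx(q,n')$ whenever $p\subseteq q$ and either $n=n'$ or $n\sim n'$ belongs to $\Gamma(q)$. For an atomic or negated atomic formula $\lambda$ of the target vocabulary, with $\sim$ in place of equality, \emph{declare} $\lambda(\nu_1,\dots,\nu_k)$ if there are $q$ and $\bar n$ such that $\nu_l\approx(q,n_l)$ for all $l$ and $\lambda(\bar n)\in\Gamma(q)$.

A finite map $p$ is given by a finite set of numbers and a tuple from $A$, and $\varphi\in\Gamma(p)$ is a c.e.\ disjunction of quantifier-free statements about that tuple. So all of these notions are defined by computable $\Sigma_1$ formulas that do not depend on $\A$. We show that they form the required interpretation.

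For a presentation $\rho$, put $\B_\rho=\Gamma(\rho)/{\sim}$. If $\rho\subseteq\rho'$ are presentations, then monotonicity gives an embedding $\B_\rho\to\B_{\rho'}$. These two structures are isomorphic and co-Hopfian, so the embedding is an isomorphism.

Fix a presentation $\pi$. Given a name $(p,n)$, obtain $\rho$ from $\pi$ by removing finitely many numbers from its domain, including those in the domain of $p$. Both $\rho$ and $\rho\cup p$ are presentations. Transport the class of $n$ along the isomorphisms
\[\B_{\rho\cup p}\longleftarrow\B_\rho\longrightarrow\B_\pi,\]
and call the result the \emph{value} of $(p,n)$. All maps are induced by inclusions, so the value does not change if we shrink $\rho$ or extend $p$. It follows that equivalent names have the same value, and that every declared formula is true of the values.

For the converse we first move names into $\pi$. With $p,n,\rho$ as above, there is an element $n'$ of $\Gamma(\rho)$ such that $n\sim n'$ belongs to $\Gamma(\rho\cup p)$. For a sufficiently large finite $r\subseteq\rho$ we get
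\[(p,n)\approx(r\cup p,n')\approx(r,n').\]
So every name is equivalent to a name $(r,n')$ with $r\subseteq\pi$. The value of such a name is the class of $n'$ in $\B_\pi$, and every class occurs in this way. Every fact in $\Gamma(\pi)$ belongs to $\Gamma(q)$ for all sufficiently large finite $q\subseteq\pi$. Hence names with the same value are equivalent, and every formula $\lambda$ that is true of the values is declared. Thus the value map induces an isomorphism $I(\A)\cong\B_\pi$.

For the second assertion, let $I$ be given. On input $\tilde\A$, an enumeration operator can evaluate the formulas of $I$, reading equality as $\sim$. It outputs infinitely many elements for each member of $N$ and uses $\approx$ as the congruence. The result is a copy of $\widetilde{I(\A)}$.
\end{proof}

It is stated without proof in Section~5 of the arXiv version of~\cite{BFRSV} that $\K\leq_c\K'$ implies $\tilde\K\leq_c\tilde\K'$. Theorem~\ref{thm:interpretation} shows that this fails when universes are arbitrary subsets of $\omega$, as they are in~\cite{CCKM04}.

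\begin{corollary}
There are classes $\K$ and $\K'$, each with five isomorphism types of finite structures, such that $\K\leq_c\K'$ and $\tilde\K\not\leq_c^*\tilde\K'$.
\end{corollary}

\begin{proof}
Let $\G$ be a set with three elements. Let $\G'$ be $\{0,1,2,3\}$ with the $4$-ary relation formed by the even permutations. In both, mark all elements by a unary predicate. A \emph{red pointer} is a new element linked to one marked element by a binary relation, and a \emph{blue pointer} is defined with a second relation. Let $\K$ consist of the copies of $\G$ with at most one pointer of each color, and define $\K'$ from $\G'$ in the same way. The automorphism groups $S_3$ and $A_4$ are $2$-transitive, so each class has five isomorphism types. We have $\K\leq_c\K'$: wait for the three marked elements and send them, in numerical order, to $0,1,2$.

If $\tilde\K\leq_c^*\tilde\K'$, let $I$ be the resulting interpretation. Embeddings preserve $\Sigma_1$ formulas, so $I$ acts functorially on embeddings. The embeddability orders on the two sets of five types are isomorphic, and $I$ is injective and order preserving, so it is an order isomorphism. Thus $I(\G)\cong\G'$. Adding a red pointer at $a\in\G$ adds one pointer at some $u(a)\in I(\G)$, and adding a blue pointer at $b$ adds a pointer of the other color at some $v(b)$.

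The maps $u$ and $v$ are equivariant for a homomorphism $S_3\to A_4$. As $A_4$ has no subgroup of order $6$, the $3$-cycles lie in its kernel. So $u$ and $v$ are constant. Then the image of the structure with both pointers does not depend on whether $a=b$, a contradiction.
\end{proof}

\section{A question of Kalimullin}

We always have $\K\equiv_{tc}\tilde\K$ and $\K\leq_c\tilde\K$. The following test case for the remaining reduction is posed in~\cite[Section~2.1]{BGV21}. Here $\omega$ and $\omega^\star$ are strict linear orderings.

\begin{question}[Kalimullin]
Is $\{\tilde\omega,\tilde\omega^\star\}\leq_c\{\omega,\omega^\star\}$?
\end{question}

The answer is known to be negative if the successor relation is added~\cite{GKV18}, and for positive diagrams in the vocabulary $\leq,=,\neq$~\cite{BFRSV}. The targets are not co-Hopfian, so Theorem~\ref{thm:interpretation} does not apply. We use a related idea, and follow those elements of the output that can be produced from arbitrarily fresh numbers.

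Suppose that $\Gamma$ is such an embedding, relative to some oracle. After reversing its output if necessary, it sends $\tilde\omega$ to $\omega$ and $\tilde\omega^\star$ to $\omega^\star$. By a \emph{preorder} we mean a structure in the vocabulary $<,\sim$ whose quotient by the congruence $\sim$ is a strict linear ordering. Two finite preorders that agree on their intersection have a common extension. Every finite preorder extends to a copy of $\tilde\omega$ whose new elements avoid a given finite set. For disjoint preorders, $F+G$ is the preorder with $F$ placed below $G$.

An extension $G\supseteq F$ is \emph{upward} if each element of $G$ is equivalent to an element of $F$ or lies above all of $F$. This relation is transitive. For a finite preorder $F$, let $\Gamma^+(F)$ be the set of numbers $x$ with the following property: for every finite $Z\subseteq\omega$ there is a finite upward extension $G$ of $F$ such that $G\setminus F$ avoids $Z$ and $x$ occurs in $\Gamma(G)$.

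The set $\Gamma^+(F)$ contains every number that occurs in $\Gamma(F)$. Also, $F\subseteq F'$ implies $\Gamma^+(F)\subseteq\Gamma^+(F')$. To see this, choose the new elements of $G$ outside $F'$ and put its new classes above $F'$. The next lemma is in the spirit of the forcing arguments in~\cite{BGV21}.

\begin{lemma}\label{lem:decides}
Let $x,y\in\Gamma^+(F)$ be distinct. Then $x$ and $y$ are ordered in the same way in all images $\Gamma(\A)$ that contain them, where $\A\supseteq F$ ranges over the copies of $\tilde\omega$ and $\tilde\omega^\star$.
\end{lemma}

\begin{proof}
Otherwise there are finite $G_1,G_2\supseteq F$ with $x<y$ in $\Gamma(G_1)$ and $y<x$ in $\Gamma(G_2)$. Choose a finite $G\supseteq F$ that meets $G_1\cup G_2$ only in $F$, such that $x$ and $y$ occur in $\Gamma(G)$. By enlarging $G$ inside a copy of $\tilde\omega$ that also meets $G_1\cup G_2$ only in $F$, we may assume that $\Gamma(G)$ contains, say, $x<y$. Some copy of $\tilde\omega$ extends both $G$ and $G_2$, and its image satisfies both $x<y$ and $y<x$.
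\end{proof}

There are finitely many \emph{positions} for the new point in a one-point upward extension $F\cup\{a\}$: the classes of $F$, and a new class on top. Call $F$ \emph{productive} if, for some position, the following holds: for every finite $Z\supseteq F$ there is $a\notin Z$ such that $\Gamma^+(F\cup\{a\})\not\subseteq Z$.

\begin{lemma}\label{lem:productive}
For every finite $Z_0\subseteq\omega$ there is a productive preorder disjoint from $Z_0$.
\end{lemma}

\begin{proof}
Suppose not, and let $F$ be a finite preorder disjoint from $Z_0$. For each position there is a finite $Z$ such that $\Gamma^+(F\cup\{a\})\subseteq Z$ for all $a\notin Z$. In particular, $\Gamma^+(F)$ is finite. A number that lies in $\Gamma^+(F\cup\{a\})$ for infinitely many $a$ lies in $\Gamma^+(F)$, by the definition of that set. Hence $\Gamma^+(F\cup\{a\})=\Gamma^+(F)$ for all but finitely many $a$.

Starting from the empty preorder, we can therefore build a copy of $\tilde\omega$ by one-point upward extensions that avoid $Z_0$ and never change $\Gamma^+$. The universe of its image is contained in the finite set $\Gamma^+(\emptyset)$, which is impossible.
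\end{proof}

\begin{theorem}\label{thm:kalimullin}
$\{\tilde\omega,\tilde\omega^\star\}\not\leq_c^*\{\omega,\omega^\star\}$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be as above. Fix a finite preorder $F_0$ and a number $y$ that occurs in $\Gamma(F_0)$. We build finite preorders $F_0\subseteq F_1\subseteq\cdots$ and distinct numbers $x_0,x_1,\dots$ such that $y<x_k$ holds in the image of every copy of $\tilde\omega^\star$ that extends $F_{k+1}$.

Given $F_k$, use Lemma~\ref{lem:productive} to find a productive $F$ disjoint from $F_k$, and fix a position that witnesses this. We first build an auxiliary copy $\A$ of $\tilde\omega$ in finite steps, starting from $F+F_k$. If the position is a new class on top of $F$, we place that class between $F$ and $F_k$. At each step, add a new point $a$ in this position such that $\Gamma^+(F\cup\{a\})$ contains a number $x$ not chosen before. As $\Gamma^+$ is monotone, we can pass to a finite upward extension of the current preorder whose image mentions $x$. Then add a new class on top and a new element to every class.

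The image $\Gamma(\A)$ has order type $\omega$ and contains $y$ and all the chosen numbers. So one of them, $x_k$, lies above $y$ and differs from $x_0,\dots,x_{k-1}$. Let $F'=F\cup\{a\}$ be the extension for which it was chosen. Then $F'+F_k\subseteq\A$ and $x_k,y\in\Gamma^+(F'+F_k)$.

Since $x_k\in\Gamma^+(F')$, there is a finite upward extension $G$ of $F'$, disjoint from $F_k$, such that $x_k$ occurs in $\Gamma(G)$. This time we put all of $G$ \emph{below} $F_k$. Let $F_{k+1}$ be $G+F_k$ with a new element added to every class. It extends $F'+F_k$, so it has the required property by Lemma~\ref{lem:decides}.

Each step adds a nonzero finite number of classes at the bottom and enlarges all classes. Hence $\bigcup_kF_k$ is a copy of $\tilde\omega^\star$. Its image has infinitely many elements above $y$, so it is not a copy of $\omega^\star$.
\end{proof}

\end{document}
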